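\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Horospheres in domains of finite type]{Big and small horospheres in\\ pseudoconvex domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

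\begin{abstract}
We answer in the negative the question whether Abate's big and small horospheres coincide on every bounded pseudoconvex domain of finite type. The counterexamples have polynomial defining functions and exist in every dimension $q\geq 2$. In $\C^2$ they are Gromov hyperbolic for the Kobayashi distance, and their horofunction and Gromov compactifications are not equivalent. We prove that in $\C^2$ the answer at a boundary point depends only on the principal part of the defining function. It is positive if the principal part is non-negative modulo harmonic terms, hence at all points of type at most four, and it is negative for an open set of principal parts of every large even degree. We also obtain a positive answer, in all dimensions, for finite type domains defined by sums of squares, which need not be Gromov hyperbolic. Finally we show that Julia's lemma fails on the counterexamples.
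\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Julia's lemma and the Denjoy--Wolff theorem describe a holomorphic map near a boundary point through its action on \textit{horospheres}. To carry these results to a bounded domain $D\subseteq\C^q$ with Kobayashi distance $d_D$, one would like to define the horospheres centered at $\xi\in\partial D$ as the sublevel sets of
\begin{equation}\label{limit}
x\longmapsto\lim_{y\to\xi}\,[d_D(x,y)-d_D(y,p)],
\end{equation}
where $p\in D$ is a base point. We say that \textit{Abate's limit exists at $\xi$} if \eqref{limit} exists for all $x,p\in D$. Since this may fail, Abate \cite{Ab1} introduced the \textit{big} and the \textit{small horospheres}
\begin{align*}
E^b_p(\xi,R)&:=\Big\{x\in D\colon \liminf_{y\to\xi}\,[d_D(x,y)-d_D(y,p)]<\log R\Big\},\\
E^s_p(\xi,R)&:=\Big\{x\in D\colon \limsup_{y\to\xi}\,[d_D(x,y)-d_D(y,p)]<\log R\Big\}.
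\end{align*}
They coincide for all $p$ and $R$ exactly when Abate's limit exists at $\xi$.

In 1990 Abate \cite{Ab2} proved that the limit exists on strongly convex domains with $C^3$ boundary. This raised the question whether it exists on every smoothly bounded pseudoconvex domain of finite type, see the introduction of \cite{AFGG}. In that paper Arosio, Fiacchi, Gontard and Guerini settled the cases of strongly pseudoconvex domains and of convex domains of finite type. They showed that there the horofunction compactification $\overline D^H$ is equivalent to the Gromov compactification $\overline D^G$, and hence to the Euclidean closure. For applications and refinements see \cite{AF,BCS}.

The first case left open is that of finite type domains of $\C^2$. By a theorem of Fiacchi \cite{Fi} they are Gromov hyperbolic and satisfy $\overline D^G\simeq\overline D$, so the only missing point was the equivalence $\overline D^H\simeq\overline D^G$. We show that it can fail. For $m\geq 10$ set $k:=\lfloor 2m/3\rfloor$, $n:=\lfloor m/10\rfloor$, and
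\begin{equation}\label{Hm}
H_m(re^{i\theta}):=r^{2m}\left(1+\frac54\cos(2k\theta)\,\frac{\sin^2 n\theta}{n^2\sin^2\theta}\right).
\end{equation}
This is a real homogeneous polynomial of degree $2m$ on $\C$. Our main result, proved in Section \ref{sec:counter}, is the following.

\begin{theorem}\label{intro1}
If $m$ is large enough, then for every $q\geq2$
$$D:=\{(z,w)\in\C\times\C^{q-1}\colon \|w\|^2+H_m(z)+|z|^{4m}<1\}$$
is a bounded pseudoconvex domain of finite type with real analytic boundary, and for every $\xi\in\partial D\cap\{z=0\}$ there exists $p\in D$ such that
$$E^b_p(\xi,1)\neq E^s_p(\xi,1).$$
In particular Abate's limit does not exist at $\xi$. For $q=2$ the space $(D,d_D)$ is Gromov hyperbolic, and $\overline D^H$ is not topologically equivalent to $\overline D^G$.
\end{theorem}

The proof compares the length of a curve with the variation of $\log\rho$ along it, where $\rho$ is the defining function. Near the real axis of the $z$-plane, $H_m$ resembles Forn\ae ss's polynomial $|z|^6+t|z|^2\Re z^4$, $1<t<9/5$, from \cite{Fo}, composed with a power of $z$. There a chain of analytic discs changes $\log \rho$ at an average speed strictly greater than $1$. Elsewhere the domain resembles a branched covering of the ball, and the speed is at most $1+\varepsilon$. Thus two fast channels lead to $\xi$. They are exchanged by $z\mapsto-z$, and passing from one to the other costs a definite amount of length, so they give different horofunctions.

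The channels play the role of the two sides of the ladder-shaped graph of Webster and Winchester (see \cite{WW2} and \cite[Section 2]{AFGG}). The picture is also familiar from weak KAM theory, where several static classes give several solutions \cite{Fa}, although we use no result of that theory. That well-chosen discs can shorten the normal direction of a pseudoconvex domain was shown, in a different setting, by Forn\ae ss and Lee \cite{FL}.

The phenomenon does not depend on the special form of the example. Near a point of type $2m$, a pseudoconvex domain of $\C^2$ is given by $\Re w>H(z)$ up to terms of higher weight, where the \textit{principal part} $H$ is a subharmonic homogeneous polynomial of degree $2m$ (Definition \ref{defprincipal}). In Section \ref{sec:C2} we prove the following.

\begin{theorem}\label{intro2}
Let $D\subseteq\C^2$ be a smoothly bounded pseudoconvex domain of finite type, and let $\xi\in\partial D$ be a point of type $2m$ with principal part $H$.
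\begin{enumerate}
\item The existence of Abate's limit at $\xi$ depends only on $H$.
\item The limit exists if $H(z)+\Re(az^{2m})\geq0$ on $\C$ for some $a\in\C$. This is always the case if $2m\leq4$.
\item For every large enough $m$ there is a non-empty open set $\mathcal U_m$ of real homogeneous polynomials of degree $2m$, all subharmonic, such that the limit does not exist if $H\in\mathcal U_m$.
\end{enumerate}
\end{theorem}

By (2), the limit can fail only at points where, as in the example of Kohn and Nirenberg \cite{KN}, there is no supporting complex curve. By (3), its failure can be stable under all small perturbations of the principal part and under all changes of higher weight. The proof of (2) follows the rescaling strategy of \cite{AFGG}, with convexity replaced by a Liouville type lemma. Our lower bound on $m$ in (3) comes from a compactness argument, and we do not determine the least type at which the limit can fail.

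Theorem \ref{intro1} shows that Gromov hyperbolicity of a finite type domain is not sufficient for the existence of Abate's limit. It is not necessary either, by the next result, proved in Section \ref{sec:squares}.

\begin{theorem}\label{intro3}
Let $D\subseteq\C^q$, $q\geq 2$, be a bounded domain with defining function $1-\|F\|^2$, where $F$ is a holomorphic map with finite fibres from a neighborhood of $\overline D$ to $\C^n$. Then Abate's limit exists at every point of $\partial D$.
\end{theorem}

Indeed this applies to the domain $\{|w|^2+|z_1z_2(z_1-z_2)|^2+|z_1|^8+|z_2|^8<1\}$, which Edigarian \cite{Ed} recently showed not to be Gromov hyperbolic.

The last section discusses the consequences for Julia's lemma.

\section{Background}\label{sec:background}

We write $\H$ for the right half-plane and $\kappa_D$ for the Kobayashi--Royden metric. As in \cite{AFGG} we normalize it by $\kappa_\D(0;v)=2|v|$, so that $\kappa_\H(\tau;v)=|v|/\Re\tau$. \textit{Curves} are piecewise $C^1$, and their \textit{length} is measured with $\kappa_D$. By Royden's theorem \cite{Ro}, $d_D(x,y)$ is the infimum of the lengths of the curves from $x$ to $y$. A real $C^1$ function $u$ satisfies $|du|\leq A\kappa_D$ at $x$ as soon as
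\begin{equation}\label{gradient}
|\nabla(u\circ f)(0)|\leq 2A\quad\text{for all holomorphic $f\colon\D\to D$ with $f(0)=x$}.
\end{equation}

\begin{lemma}\label{usc}
Let $X\subseteq\C^q$ be a domain and let $(\Psi_j)$ be a sequence of holomorphic maps. Assume that every compact subset of $X$ is mapped by $\Psi_j$ into a domain $D_j$ for all large $j$. Then for every compact $K\subseteq X$ and every $\varepsilon>0$ we have, for all large $j$,
$$d_{D_j}(\Psi_j(x),\Psi_j(y))\leq d_X(x,y)+\varepsilon,\qquad\forall x,y\in K.$$
\end{lemma}
\begin{proof}
Exhaust $X$ by relatively compact subdomains $X_l$. The functions $d_{X_l}$ decrease to the pseudodistance $d_X$, uniformly on $K\times K$ by Dini's theorem. For fixed $l$ and large $j$ we have $\Psi_j(X_l)\subseteq D_j$.
\end{proof}

\begin{definition}
For four points of a metric space we set
$$[x,x';y,y']:=d(x,y)+d(x',y')-d(x,y')-d(x',y).$$
\end{definition}
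This expression changes sign when $y$ and $y'$ are exchanged. Hence Abate's limit exists at $\xi$ if and only if $\limsup_{y,y'\to\xi}[x,x';y,y']\leq0$ for all $x,x'\in D$. In that case the convergence is locally uniform in $x,x'$, since all the functions involved are $2$-Lipschitz in each variable.

\begin{lemma}\label{fourpoints}
Assume that the points $x,a,b',y'$ lie in this order on a geodesic, and that so do $x',a',b,y$. Then $[x,x';y,y']\leq[a,a';b,b']$.
\end{lemma}
\begin{proof}
Bound $d(x,y)$ by passing through $a,b$, and $d(x',y')$ by passing through $a',b'$. Then subtract the lengths of the two geodesics.
\end{proof}

\begin{definition}\label{defprincipal}
Let $D\subseteq\C^2$ be a smoothly bounded pseudoconvex domain and let $\xi\in\partial D$. A real homogeneous polynomial $H$ of degree $2m$, subharmonic and not harmonic, is a \textit{principal part} of $D$ at $\xi$ if there are local holomorphic coordinates $(z,w)$ centered at $\xi$ in which $D=\{r>0\}$, with $r$ smooth and
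\begin{equation}\label{normalform}
r=\Re w-H(z)+O\big(N^{1+\frac1{2m}}\big),\qquad N:=|z|^{2m}+|w|.
\end{equation}
\end{definition}
It is classical that such an $H$ exists if and only if $\xi$ has type $2m$. Replacing $w$ by $w+az^{2m}$ shows that $H+\Re(az^{2m})$ is a principal part too.

\begin{example}\label{DH}
Let $H$ be as in Definition \ref{defprincipal} and set
$$D_H:=\{\rho>0\}\subseteq \C^2,\qquad \rho(z,w):=1-|w|^2-H(z)-|z|^{4m}.$$
The radial derivative of $H(z)+|z|^{4m}$ is positive wherever this function is positive. Thus $D_H$ is a bounded domain with smooth real analytic boundary. The function $-\rho$ is plurisubharmonic, and strictly so where $z\neq0$. The coordinates $(z,2(1-w))$ show that $H$ is a principal part at $(0,1)$. By rotation of $w$ the same holds on the whole circle $\{0\}\times\partial\D$, so $D_H$ has finite type.
\end{example}

We will use the following three results. The first is a consequence of \cite[Theorem 1]{Ca}.

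\begin{theorem}[Catlin]\label{catlin}
In the setting of Definition \ref{defprincipal} there is $C>0$ such that, on $D$ near $\xi$,
$$|\partial r|\leq Cr\,\kappa_D,\qquad |dz|\leq Cr^{1/2m}\kappa_D.$$
\end{theorem}

\begin{theorem}[Fiacchi \cite{Fi}]\label{fiacchi}
If $D\subseteq\C^2$ is a smoothly bounded pseudoconvex domain of finite type, then $(D,d_D)$ is a proper geodesic Gromov hyperbolic space, and the identity extends to a homeomorphism $\overline D^G\to\overline D$.
\end{theorem}

Two geodesic rays $\gamma,\gamma'$ are \textit{strongly asymptotic} if there is $T\in\R$ such that $d(\gamma(t),\gamma'(t+T))\to0$ as $t\to+\infty$.

\begin{theorem}[{\cite{WW1}, \cite[Section 3]{AFGG}}]\label{afgg}
Let $(X,d)$ be a proper geodesic Gromov hyperbolic space. The identity extends to a continuous map $\overline X^H\to\overline X^G$. If any two geodesic rays representing $\xi\in\partial_GX$ are strongly asymptotic, then $\lim_{y\to\xi}[d(x,y)-d(y,p)]$ exists for all $x,p\in X$.
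\end{theorem}

It follows that for the domains of Theorem \ref{fiacchi} the compactifications $\overline D^H$, $\overline D^G$, $\overline D$ are topologically equivalent if and only if Abate's limit exists at every boundary point.

\section{Domains with distinct big and small horospheres}\label{sec:counter}

\begin{definition}
The \textit{profile} of a real homogeneous polynomial $H$ of degree $2m$ is the function $g\colon\R\to\R$ such that
$$H(e^{Z/2m})=e^sg(\vartheta),\qquad Z=s+i\vartheta\in\C.$$
We set $\mu:=g+g''$. We denote by $g_m$ the profile of $H_m$, and by $\mathcal U_m$ the open set of polynomials whose profile satisfies $\|g-g_m\|_\infty<1/m$.
\end{definition}

Since $z^{m+j}\bar z^{m-j}$ corresponds to $e^{ij\vartheta/m}$, profiles are exactly the real trigonometric polynomials of period $2\pi m$ with frequencies in $[-1,1]$. If $z$ is a holomorphic function and $u:=z^m$, then where $z\ne0$ we have
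\begin{equation}\label{laplacian}
\Delta(H\circ z)=4\mu(\vartheta)\,|u'|^2,\qquad\vartheta=2m\arg z.
\end{equation}

In this section $H\in\mathcal U_m$, $D:=D_H$ and $d:=d_D$. All statements about large $m$ are uniform in $H\in\mathcal U_m$. The domain $D$ is invariant under the rotations of $w$ and under the involution $\sigma(z,w):=(-z,w)$. We prove the following result.

\begin{theorem}\label{counter}
If $m$ is large enough, then every $H\in\mathcal U_m$ is subharmonic and not harmonic, and for every $\xi\in\{0\}\times\partial\D$ there exists $p\in D_H$ such that
$$\liminf_{y\to\xi}\,[d(\sigma p,y)-d(y,p)]\leq-1,\qquad\limsup_{y\to\xi}\,[d(\sigma p,y)-d(y,p)]\geq1.$$
\end{theorem}

We begin with the properties of the profile. Set
$$g_\infty(\vartheta):=1+\frac54\cos\Big(\frac{2\vartheta}3\Big)\left(\frac{\sin(\vartheta/20)}{\vartheta/20}\right)^2.$$
This function is even and bounded. Since $\sin x/x\geq 0.99$ at $x=3\pi/40$, we have
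\begin{equation}\label{negative}
g_\infty(\pm3\pi/2)<0.
\end{equation}

\begin{lemma}\label{profile}
\begin{enumerate}
\item For large $m$ the functions $g,g',g'',g'''$ are bounded by $3$ in absolute value, and $\mu\geq1/10$.
\item As $m\to\infty$ we have $g\to g_\infty$ uniformly on compact subsets.
\item We have $\mu(\vartheta)\to1$ when both $m$ and $\dist(\vartheta,2\pi m\Z)$ tend to infinity.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g_m=1+\frac54\cos(\omega\vartheta)\Phi(\vartheta)$, where $\omega:=k/m\to2/3$ and
$$\Phi(\vartheta):=\left(\frac{\sin(n\vartheta/2m)}{n\sin(\vartheta/2m)}\right)^2$$
is a normalized Fej\'er kernel. This gives (2). The function $\Phi$ takes values in $[0,1]$ and has frequencies $j/m$ with $|j|<n$. In particular $g_m$ is indeed a profile, and Bernstein's inequality yields $|\Phi'|\leq1/10$ and $|\Phi''|\leq1/100$. Therefore
$$g_m+g_m''\geq1-\frac54\left(1-\omega^2+\frac\omega5+\frac1{100}\right),$$
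and the right-hand side converges to a number greater than $0.12$. Bernstein's inequality applied to $g$ and to $g-g_m$ now gives (1).

Finally $\Phi(\vartheta)\leq\big(\pi m/(n\dist(\vartheta,2\pi m\Z))\big)^2$. So in the situation of (3) we have $g\to1$ uniformly on $[\vartheta-1,\vartheta+1]$. Since $g'''$ is bounded, $g''(\vartheta)\to0$.
\end{proof}

In particular $H$ is subharmonic and not harmonic, and $e^sg_\infty(\vartheta)$ is subharmonic on $\C$. Moreover $\rho\leq4$ and $|w|\leq2$ on $D$.

\begin{definition}
Given $L>0$, the \textit{channels} of $D$ are the closed subsets
$$K_\pm(L):=\left\{(z,w)\in D\colon e^{-L}\leq\frac{|z|^{2m}}{\rho(z,w)}\leq e^L,\quad|\arg(\pm z)|\leq\frac L{2m}\right\}.$$
We write $K(L):=K_+(L)\cup K_-(L)$.
\end{definition}
The channels are invariant under the rotations of $w$, are exchanged by $\sigma$, and are disjoint if $\pi m>L$. We first show that outside them $\log\rho$ is almost $1$-Lipschitz.

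Let $f=(z,w)\colon\D\to D$ be holomorphic with $f(0)=x$. Set $u:=z^m$ and
\begin{equation}\label{defV}
V:=\rho\circ f+|w-w(0)|^2+|u^2-u(0)^2|^2.
\end{equation}
Then $V>0$, the functions $V$ and $\rho\circ f$ agree to first order at $0$, and $\Delta V=-4\mu(\vartheta)|u'|^2$ by \eqref{laplacian}. Hence $V+\frac1{10}|u-u(0)|^2$ is superharmonic, and the mean value inequality gives the Hardy space estimate
\begin{equation}\label{hardy}
\|u-u(0)\|^2_{H^2}\leq10\rho(x).
\end{equation}
In particular
\begin{equation}\label{hardy2}
|u-u(0)|\leq2\sqrt{\rho(x)}\ \text{ on }\tfrac12\D,\qquad|d(z^m)|\leq2\sqrt\rho\;\kappa_D\ \text{ on }D.
\end{equation}

\begin{proposition}\label{slow}
For every $\varepsilon>0$ there exists $L>0$ such that, for large $m$,
$$|d\log\rho|\leq(1+\varepsilon)\kappa_D\quad\text{on }D\setminus K(L).$$
\end{proposition}
\begin{proof}
Suppose not. By \eqref{gradient} there are $m_j\to\infty$, polynomials in $\mathcal U_{m_j}$, and discs $f_j$ in the corresponding domains with $f_j(0)\notin K(j)$, such that
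\begin{equation}\label{contra}
|\nabla V_j(0)|>2(1+\varepsilon)V_j(0).
\end{equation}
Write $u_j/\sqrt{V_j(0)}=b_j+v_j$, with $b_j\in\C$ and $v_j(0)=0$. By \eqref{hardy}, after passing to a subsequence, $v_j\to v$ locally uniformly and $b_j\to b\in\C\cup\{\infty\}$. We claim that, along a further subsequence,
\begin{equation}\label{claim}
\mu_j(\vartheta_j)|v_j'|^2\longrightarrow a|v'|^2\quad\text{locally uniformly on $\D$}
\end{equation}
for some constant $a\geq0$.

Every zero of $u_j$ has multiplicity at least $m_j$. So if $b$ is finite, by Hurwitz's theorem $b+v$ is either identically zero or zero-free. There are three cases.

If $b=0$, then $v\equiv0$, and \eqref{claim} holds since the $\mu_j$ are uniformly bounded.

If $b=\infty$, then $u_j/u_j(0)\to1$, and so $\vartheta_j-\vartheta_j(0)\to0$ locally uniformly. The $\mu_j$ are uniformly Lipschitz, thus \eqref{claim} holds with $a=\lim\mu_j(\vartheta_j(0))$.

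If $b\in\C\setminus\{0\}$, then $f_j(0)\notin K(j)$ forces $\dist(\vartheta_j(0),2\pi m_j\Z)\to\infty$. Since $b+v$ is zero-free, $\vartheta_j-\vartheta_j(0)$ is locally bounded. By Lemma \ref{profile} (3) we obtain \eqref{claim} with $a=1$.

Now set $U_j:=V_j/V_j(0)+a|v|^2$. These functions are positive, $U_j(0)=1$, $\nabla U_j(0)=\nabla V_j(0)/V_j(0)$, and $\Delta U_j\to0$ locally uniformly. Fix $t<1$ and let $h_j$ be the harmonic function on $t\D$ with the same boundary values as $U_j$. The difference $U_j-h_j$ is the Green potential of $-\Delta U_j$, so its value and its gradient at $0$ tend to $0$. Harnack's inequality gives $|\nabla h_j(0)|\leq2h_j(0)/t$. Thus $\limsup|\nabla U_j(0)|\leq2/t$, which contradicts \eqref{contra} if $t$ is close to $1$.
\end{proof}

A \textit{crossing} is a curve which joins the two channels and meets $K(L)$ only at its endpoints.

\begin{lemma}\label{far}
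Let $L$ be given by Proposition \ref{slow} for some $\varepsilon\leq1$, and let $\ell>0$. For large $m$ every crossing has length greater than $\ell$.
\end{lemma}
\begin{proof}
Consider a crossing of length at most $\ell$ starting at $x\in K_+(L)$. Along it $\rho\leq e^{2\ell}\rho(x)$. By \eqref{hardy2} there is $B$, depending only on $L$ and $\ell$, such that every disc $(z,w)\colon\D\to D$ centered on the crossing satisfies $|z^m|<B\sqrt{\rho(x)}$ on $\frac12\D$. Set $t:=(B\sqrt{\rho(x)})^{1/m}$. By the Schwarz lemma, the function $z/t$ maps the crossing to a curve in $\D$ of Poincar\'e length at most $2\ell$.

The initial point of this curve has modulus at least $(e^{-L/2}/B)^{1/m}$ and argument at most $L/2m$ in absolute value, so it tends to $1$ as $m\to\infty$. Its final point has negative real part. This is impossible for large $m$.
\end{proof}

Next we show that inside the channels one can move faster. Consider the domain
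$$X:=\{(Z,W)\in\C^2\colon\eta(Z,W)>0\},\qquad\eta(Z,W):=\Re W-e^sg_\infty(\vartheta),$$
and its automorphisms $S_T(Z,W):=(Z+T,e^TW)$, $T\in\R$. They satisfy $\eta\circ S_T=e^T\eta$.

\begin{lemma}\label{gain}
There exist $x_0\in X$ and $T>0$ such that $d_X(x_0,S_Tx_0)<T$.
\end{lemma}
\begin{proof}
Given $\Lambda>1$, define on $\overline\H$
$$Z(\tau):=3\log\frac{1+\tau}{1+\tau/\Lambda},\qquad\varphi(\tau):=e^{\Re Z(\tau)}g_\infty(\Im Z(\tau)).$$
The function $\varphi$ is bounded, continuous, subharmonic on $\H$, and invariant under conjugation. Let $P\geq\varphi$ be the Poisson integral of its boundary values. Given $A>0$, let $W$ be the holomorphic function on $\H$, real on $(0,+\infty)$, with $\Re W=A\Re\tau+P$. Then $f:=(Z,W)$ maps $\H$ into $X$, and for $r>0$
$$\frac{\eta(f(r))}r=A+\frac1\pi\int_\R\frac{\varphi(it)}{r^2+t^2}\,dt-\frac{\varphi(r)}r.$$
Set $\eta_1:=\eta(f(1))$ and $\eta_2:=\eta(f(2))$. Then
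\begin{equation}\label{difference}
\frac{\eta_2}2-\eta_1=-\frac3\pi\int_\R\frac{\varphi(it)}{(1+t^2)(4+t^2)}\,dt+\varphi(1)-\frac{\varphi(2)}2,
\end{equation}
and the last two terms are bounded independently of $\Lambda$.

We have $\Im Z(it)=3\arctan t-3\arctan(t/\Lambda)$. By \eqref{negative} there are constants $B>1$ and $\beta>0$, independent of $\Lambda$, such that
$$\varphi(it)\leq-\beta|t|^3\qquad\text{if }B\leq|t|\leq\Lambda/B.$$
For all $t$ we have $|\varphi(it)|\leq3\min\{1+|t|,\Lambda\}^3$. So the sets $\{|t|\leq B\}$ and $\{|t|\geq\Lambda/B\}$ give a contribution to the integral which is bounded independently of $\Lambda$. Therefore \eqref{difference} tends to $+\infty$ as $\Lambda\to\infty$. Moreover $T:=Z(2)-Z(1)$ tends to $\log(27/8)$.

Fix $\Lambda$ such that \eqref{difference} is positive and $T>\log3$. Since \eqref{difference} does not depend on $A$, we may then take $A$ so large that $2<\eta_2/\eta_1<3$. Let $x_0:=f(1)$. The points $f(2)$ and $S_Tx_0$ lie in the half-plane $X\cap\{Z=Z(2)\}$, have real second coordinate, and $\eta$ takes on them the values $\eta_2$ and $e^T\eta_1>\eta_2$. Hence
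$$d_X(x_0,S_Tx_0)\leq d_\H(1,2)+\log\frac{e^T\eta_1}{\eta_2}=T-\log\frac{\eta_2}{2\eta_1}<T.\qedhere$$
\end{proof}

It is convenient to work modulo the rotations of $w$. For $x\in D$ and $y=(z,w)\in D$ set
$$\bar d(x,y):=\min_{|\lambda|=1}d(x,(z,\lambda w)).$$
This is a $\sigma$-invariant pseudodistance on $D$.

\begin{proposition}\label{fast}
There is a constant $c\in(0,1)$ with the following property. For every $L>0$ there exists $C>0$ such that, for large $m$,
$$\bar d(x,y)\leq c\,|\log\rho(x)-\log\rho(y)|+C,\qquad\forall x,y\in K_+(L).$$
\end{proposition}
\begin{proof}
Let $\Psi_t(Z,W):=(e^{(Z-t)/2m},1-e^{-t}W/2)$. We have $\Psi_t\circ S_T=\Psi_{t-T}$ and
$$e^t\rho\circ\Psi_t=\Re W-e^sg(\vartheta)-e^{-t}\big(|W|^2/4+e^{2s}\big).$$
This converges to $\eta$ locally uniformly as $t,m\to\infty$, so Lemma \ref{usc} applies to the maps $\Psi_t$ on $X$. Let $x_0,T$ be as in Lemma \ref{gain}, fix $c<1$ with $d_X(x_0,S_Tx_0)<cT$, and set $q_t:=\Psi_t(x_0)$. For large $t$ and $m$ we obtain $d(q_t,q_{t-T})\leq cT$, and a uniform bound for $d(q_t,q_{t'})$ when $|t-t'|\leq T$. Thus there are $t_0$ and $C_0$ such that, for large $m$,
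\begin{equation}\label{spine}
d(q_t,q_{t'})\leq c|t-t'|+C_0,\qquad\forall t,t'\geq t_0.
\end{equation}

Let $x=(z,w)\in K_+(L)$ and write $\rho(x)=e^{-t}$. We may assume $w\geq0$. Then $x=\Psi_t(Z,W)$, where $|s|\leq L$, $|\vartheta|\leq L$, and $W$ is real and satisfies
$$W\,\frac{1+w}2=1+e^sg(\vartheta)+e^{2s-t}.$$
So for $t\geq0$ the number $W$ is bounded in terms of $L$. It follows that $w\to1$ and $\eta(Z,W)\to1$ uniformly as $t,m\to\infty$. Hence there is $t_1\geq t_0$ such that, for $t\geq t_1$ and large $m$, the point $(Z,W)$ lies in a fixed compact subset of $X$. After increasing $t_1$, Lemma \ref{usc} shows that $\bar d(x,q_t)$ is bounded in terms of $L$.

It remains to consider the points with $\log(1/4)\leq t\leq t_1$. The set
$$X':=\{(Z,w)\in\C^2\colon|w|^2+e^sg_\infty(\vartheta)+e^{2s}<1\}$$
is connected, since for fixed $\vartheta$ the condition $e^sg_\infty(\vartheta)+e^{2s}<1$ defines a half-line. Increasing $t_1$ once more if necessary, for large $m$ the points under consideration and $q_{t_1}$ are images under $(Z,w)\mapsto(e^{Z/2m},w)$ of points in a fixed compact subset of $X'$. By Lemma \ref{usc} applied to these maps, $\bar d(x,q_{t_1})$ is bounded in terms of $L$.

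In both cases $x$ is at bounded $\bar d$-distance from a point $q_{t'}$ with $t'\geq t_0$ and $|t'+\log\rho(x)|$ bounded. We conclude by \eqref{spine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $c$ be given by Proposition \ref{fast} and choose $\varepsilon\in(0,1)$ with $c(1+\varepsilon)<1$. Let $L$ be given by Proposition \ref{slow}, and then $C$ by Proposition \ref{fast}. By Lemma \ref{far}, if $m$ is large, the length $\ell$ of any crossing satisfies
\begin{equation}\label{saving}
c(1+\varepsilon)\ell+C\leq\ell-2.
\end{equation}
We fix such an $m$ and omit $L$ from the notation. We claim that
\begin{equation}\label{fold}
\bar d(x,y)\geq\bar d(x,\sigma y)+1,\qquad\forall x\in K_+,\ \forall y\in K_-.
\end{equation}

Let $\pi\colon K\to K_+$ be the identity on $K_+$ and $\sigma$ on $K_-$. Take a curve of length at most $\bar d(x,y)+1$ from $x$ to a rotation of $y$. It splits into finitely many arcs, each of which either is a crossing or has both endpoints in the same channel. At least one of them is a crossing.

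Consider one of these arcs, with endpoints $a,b$ and length $\ell$. If $a$ and $b$ lie in the same channel, then $\bar d(\pi a,\pi b)=\bar d(a,b)\leq\ell$. If the arc is a crossing, then $|\log\rho(a)-\log\rho(b)|\leq(1+\varepsilon)\ell$ by Proposition \ref{slow}. Since $\rho$ is $\sigma$-invariant, Proposition \ref{fast} and \eqref{saving} give $\bar d(\pi a,\pi b)\leq\ell-2$. Summing over the arcs we obtain $\bar d(x,\sigma y)\leq\bar d(x,y)+1-2$, which is \eqref{fold}.

Fix $p\in K_-$ and a sequence $(x_j)$ in $K_+$ converging to $(0,1)$. For instance, take $x_j=(e^{-j/2m},w_j)$ with $w_j>0$ and $\rho(x_j)=e^{-j}$. Let $y_j$ be a rotation of $x_j$ with $d(\sigma p,y_j)=\bar d(\sigma p,x_j)$. By \eqref{fold},
$$d(\sigma p,y_j)-d(y_j,p)\leq\bar d(x_j,\sigma p)-\bar d(x_j,p)\leq-1.$$
A subsequence of $(y_j)$ converges to a point of $\{0\}\times\partial\D$. Rotating $p$ and all the $y_j$, we may assume that this point is $\xi$. This proves the first inequality. The second follows by considering the sequence $(\sigma y_j)$, which also converges to $\xi$.
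\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
As in Example \ref{DH}, the domain is bounded and pseudoconvex with smooth real analytic boundary. Hence it has finite type \cite{DF}. By a unitary transformation of $w$ we may assume $\xi=(0,1,0,\dots,0)$. The projection $(z,w)\mapsto(z,w_1)$ is a holomorphic retraction of $D$ onto a copy of $D_{H_m}$, which is therefore isometrically embedded. By Theorem \ref{counter} we have $\sigma p\in E^b_p(\xi,1)\setminus E^s_p(\xi,1)$. The last assertion follows from Theorems \ref{fiacchi} and \ref{afgg}.
\end{proof}

\section{Pseudoconvex domains of finite type of \texorpdfstring{$\C^2$}{C2}}\label{sec:C2}

In this section $D\subseteq\C^2$ is a smoothly bounded pseudoconvex domain of finite type, and we use coordinates as in \eqref{normalform} at $\xi\in\partial D$. We first prove that only the principal part matters.

\begin{theorem}\label{reduction}
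Let $D,D'\subseteq\C^2$ be smoothly bounded pseudoconvex domains of finite type with the same principal part $H$ at $\xi\in\partial D$ and $\xi'\in\partial D'$. Then Abate's limit exists at $\xi$ if and only if it exists at $\xi'$.
\end{theorem}

We identify neighborhoods of $\xi$ and $\xi'$ with a neighborhood of $0\in\C^2$, and write $r,r'$ for the two defining functions. Set
$$r_0:=\Re w-H(z),\qquad\delta_t(z,w):=(e^{-t/2m}z,e^{-t}w),\qquad\nu(t):=(0,e^{-t}),$$
where $\nu$ is considered only for large $t$. A \textit{cone} is a set
$$\Gamma_A:=\{x\neq0\colon N(x)\leq A\,r_0(x)\},\qquad A\geq1.$$
Near $0$, every cone is contained in $D\cap D'$.

\begin{lemma}\label{cones}
\begin{enumerate}
\item There is $C_0>0$ such that on $D$, near $0$,
$$|dz|\leq C_0N^{1/2m}\kappa_D,\qquad|dw|\leq C_0N\kappa_D.$$
Moreover, if $d_D(x,y)\leq\ell$ and $e^{C_0\ell}N(x)$ is small enough, then the ratios $N(y)/N(x)$ and $r(y)/r(x)$ lie in $[e^{-C_0\ell},e^{C_0\ell}]$.
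\item The curve $\nu$ is a quasi-geodesic ray, and near $0$ every bounded neighborhood of $\nu$ is contained in a cone.
\item The distance $d_D(x,\nu(-\log N(x)))$ is bounded as $x\to0$ in a cone.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{normalform} and Taylor's formula, $r=O(N)$, $\partial_zr=O(N^{1-1/2m})$ and $\partial_wr\to1/2$. So the first two estimates follow from Theorem \ref{catlin}. Together with that theorem they bound $|d\log N|$ and $|d\log r|$ by a multiple of $\kappa_D$. Enlarging $C_0$ and integrating along curves we obtain (1).

Since $e^tr\circ\delta_t\to r_0$ locally uniformly, Lemma \ref{usc} applies to the maps $\delta_t$ on the domain $\{r_0>0\}$. This gives (3), as well as the bound $d_D(\nu(t),\nu(t'))\leq C(|t-t'|+1)$. The bound on $|d\log N|$ gives $d_D(\nu(t),\nu(t'))\geq|t-t'|/C_0$. The last part of (2) follows from (1).
\end{proof}

\begin{lemma}\label{stability}
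There is $\alpha>0$ such that, for every cone $\Gamma_A$ and all $x\in\Gamma_A$ close enough to $0$,
$$\kappa_{D'}(x;v)\leq(1+2N(x)^\alpha)\,\kappa_D(x;v),\qquad\forall v\in\C^2.$$
\end{lemma}
\begin{proof}
Choose $\alpha>0$ with $(1-C_0\alpha)(1+\frac1{2m})>1+C_0\alpha$. Write $N_0:=N(x)$ and let $f\colon\D\to D$ be holomorphic with $f(0)=x$. The disc of radius $1-N_0^\alpha$ has Poincar\'e radius at most $\log(2N_0^{-\alpha})$. By Lemma \ref{cones} (1), on this disc we have
$$N\circ f\leq CN_0^{1-C_0\alpha},\qquad r\circ f\geq C^{-1}N_0^{1+C_0\alpha},$$
where $C$ depends on $A$. Since $r-r'=O(N^{1+1/2m})$, it follows that $r'\circ f>0$ on this disc when $N_0$ is small. Hence $\kappa_{D'}(x;v)\leq\kappa_D(x;v)/(1-N_0^\alpha)$.
\end{proof}

\begin{proposition}\label{distances}
We have $d_D(x,y)-d_{D'}(x,y)\to0$ as $x,y\to0$ in a cone.
\end{proposition}
\begin{proof}
Write $N(x)=e^{-t}$ and $N(y)=e^{-t'}$, with $t\leq t'$. Let $\beta$ be a curve in $D$ from $x$ to $y$ of length at most $d_D(x,y)+e^{-t}$. The length of any subarc exceeds the distance between its endpoints by at most $1$. By Theorem \ref{fiacchi}, Lemma \ref{cones} and the stability of quasi-geodesics \cite[Theorem III.H.1.7]{BH}, the curve $\beta$ lies in a uniformly bounded neighborhood of $\nu([t,t'])$. So it lies in a fixed cone, and $N\leq Ce^{-t}$ along it.

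By Lemma \ref{cones} (3), the part of this cone where $e^{-j-1}\leq N\leq e^{-j}$ has diameter bounded independently of $j$. Thus the total length of $\beta$ in this part is bounded too. Lemma \ref{stability} yields
$$d_{D'}(x,y)\leq d_D(x,y)+e^{-t}+C\sum_{j\geq t-C}e^{-\alpha j}.$$
We conclude by exchanging $D$ and $D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Assume that Abate's limit exists at $\xi'$, and fix $x,x'\in D$. By hyperbolicity there is $R$ such that every geodesic ray from $x$ or $x'$ to $\xi$ is at Hausdorff distance less than $R-1$ from $\nu$. Let $B_t$ be the closed ball in $D$ of center $\nu(t)$ and radius $R$. For large $t$ these balls lie in a fixed cone, and they shrink to $0$ as $t\to+\infty$.

Geodesic segments from $x$ or $x'$ to points tending to $\xi$ subconverge to rays as above. So if $s$ is large, $t$ is large with respect to $s$, and $y,y'$ are close enough to $\xi$, then the geodesics from $x$ to $y'$ and from $x'$ to $y$ meet first $B_s$ and later $B_t$. By Lemma \ref{fourpoints} and Proposition \ref{distances},
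$$\limsup_{y,y'\to\xi}\,[x,x';y,y']_D\leq\sup_{a,a'\in B_s,\ b,b'\in B_t}[a,a';b,b']_{D'}+\varepsilon(s),$$
where $\varepsilon(s)\to0$ as $s\to+\infty$. Since $B_s$ is a compact subset of $D'$, the supremum tends to $0$ as $t\to+\infty$. We conclude by letting $s\to+\infty$.
\end{proof}

We turn to non-negative principal parts. The first step of the next proof is the bumping construction that goes back to Bedford and Forn\ae ss \cite{BF}.

\begin{lemma}\label{liouville}
Let $H\geq0$ be a non-zero subharmonic homogeneous polynomial of degree $2m$. If $\varphi\colon\H\to\C$ is holomorphic and $H(\varphi(\tau))\leq\Re\tau$ on $\H$, then $\varphi$ is constant.
\end{lemma}
\begin{proof}
The polynomial $\Delta H$ vanishes only on finitely many rays. Choose a smooth positive function $b$ on the circle such that $b''+4m^2b\leq0$ near the corresponding angles. For small $\varepsilon>0$ the function $\widetilde H:=H-\varepsilon|z|^{2m}b(\arg z)$ is subharmonic on $\C\setminus\{0\}$, and hence on $\C$. The superharmonic function $\Re\tau-\widetilde H(\varphi)$ dominates a positive multiple of $|\varphi|^{2m}$. So $|\varphi|^{2m}$ has a harmonic majorant. By Harnack's inequality the functions $\tau\mapsto R^{-1/2m}\varphi(R\tau)$, $R\geq1$, are locally uniformly bounded. Let $\varphi_\infty$ be their limit along a sequence $R\to\infty$.

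Suppose that $\varphi$ is not constant. Then $a:=\sup H(\varphi(\tau))/\Re\tau$ lies in $(0,1]$. The function $H\circ\varphi$ is subharmonic and tends to $0$ on the imaginary axis. By the Ahlfors--Heins theorem \cite{AH} we have $H(\varphi(Re^{i\theta}))/R\to a\cos\theta$ for almost every $\theta\in(-\pi/2,\pi/2)$. Thus $H(\varphi_\infty(\tau))=a\Re\tau$. It follows that $\varphi_\infty$ is not constant and that $\Delta H$ vanishes on its open image, a contradiction.
\end{proof}

\begin{theorem}\label{positive}
Let $H\geq0$ be as in Lemma \ref{liouville}. Then any two geodesic rays of $D_H$ converging to $(0,1)$ are strongly asymptotic. In particular Abate's limit exists at $(0,1)$.
\end{theorem}
\begin{proof}
Replacing $w$ by $4(1-w)/(1+w)$ we transform $D_H$ into
$$D=\left\{(z,w)\in\C\times\H\colon\Re w>|1+w/4|^2\big(H(z)+|z|^{4m}\big)\right\},$$
and $(0,1)$ into the origin. These coordinates are as in \eqref{normalform}, and $D\subseteq\{r_0>0\}$. Since $w$ maps $D$ to $\H$ and $D$ contains $\{0\}\times\H$, the curve $\nu$ is a geodesic and
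$$\mathcal E(x;v):=\kappa_D(x;v)+\frac{\Re v_2}{\Re w}\geq0,\qquad x=(z,w)\in D,\ v=(v_1,v_2).$$
We claim that for every $A$ and every $\varepsilon>0$ there is $C$ such that
\begin{equation}\label{excess}
\frac{|v_1|}{N(x)^{1/2m}}+\frac{|\Im v_2|}{N(x)}\leq\varepsilon\kappa_D(x;v)+C\,\mathcal E(x;v)
\end{equation}
for all $x\in\Gamma_A$ with $N(x)\leq1/C$.

Otherwise there are points $x_j\to0$ in $\Gamma_A$ and vectors $v^j$ with $\kappa_D(x_j;v^j)=1$, for which the left-hand side exceeds $\varepsilon+j\,\mathcal E(x_j;v^j)$. The left-hand side is bounded by Lemma \ref{cones} (1), so $\mathcal E(x_j;v^j)\to0$. Choose discs $f_j\colon\D\to D$ with $f_j(0)=x_j$ and $f_j'(0)=\lambda_jv^j$, where $\lambda_j\to2$. Write $N(x_j)=e^{-t_j}$. By Lemma \ref{cones} (1), a subsequence of $(\delta_{t_j}^{-1}\circ f_j)$ converges to a holomorphic map $(\varphi,\psi)\colon\D\to\C^2$. It satisfies
$$0\leq H(\varphi)\leq\Re\psi,\qquad\Re\psi(0)\geq1/A,\qquad\Re\psi'(0)=-2\Re\psi(0).$$
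By the Schwarz--Pick lemma, $\psi$ is a biholomorphism onto $\H$ and $\psi'(0)$ is real. By Lemma \ref{liouville}, $\varphi$ is constant. Hence the left-hand side of \eqref{excess} tends to $0$, a contradiction.

Let $\gamma(t)=(z(t),w(t))$ be a geodesic ray converging to $0$. By Theorem \ref{fiacchi}, $d_D(\gamma(t),\nu(t))$ is bounded. So the non-decreasing function $b(t):=t+\log\Re w(t)$ has a finite limit $-T$. Join $\gamma(t)$ to $\gamma(t+1)$ by a curve of length $1+o(1)$. By Lemma \ref{cones} this curve lies in a fixed cone, and $N$ is comparable to $e^{-t}$ along it. The integral of $\mathcal E$ along it equals $b(t+1)-b(t)+o(1)$, which tends to $0$. Integrating \eqref{excess} we obtain
$$z(t+1)-z(t)=o(e^{-t/2m}),\qquad\Im w(t+1)-\Im w(t)=o(e^{-t}).$$
Since $\gamma(t)\to0$, summation gives $z(t)=o(e^{-t/2m})$ and $\Im w(t)=o(e^{-t})$. Therefore
$$\delta_t^{-1}(\gamma(t))\longrightarrow(0,e^{-T})=\delta_t^{-1}(\nu(t+T)).$$
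By Lemma \ref{usc} we have $d_D(\gamma(t),\nu(t+T))\to0$. The last assertion follows from Theorem \ref{afgg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
Point (1) is Theorem \ref{reduction}. Comparing $D$ with $D_H$, point (3) follows from Theorem \ref{counter}, and the first part of (2) from Theorem \ref{positive}.

If $m=1$, then $H$ is a positive multiple of $|z|^2$ modulo harmonic terms. If $m=2$, then modulo harmonic terms and after a linear change of $z$ we have $H=|z|^4+b|z|^2\Re z^2$, where $0\leq b\leq4/3$ by subharmonicity. Setting $t:=\cos(2\arg z)$ we obtain
$$H+\tfrac12\Re z^4=|z|^4\big(t^2+bt+\tfrac12\big)\geq0,$$
because $b^2<2$.
\end{proof}

\begin{corollary}\label{typefour}
Let $D\subseteq\C^2$ be a smoothly bounded pseudoconvex domain of type at most four. Then big and small horospheres coincide, and the compactifications $\overline D^H$, $\overline D^G$, $\overline D$ are topologically equivalent.
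\end{corollary}

\begin{remark}
The condition in Theorem \ref{intro2} (2) holds if some nonsingular complex curve through $\xi$ does not meet $D$. Indeed such a curve is locally a graph $w=\psi(z)$. By \eqref{normalform} it satisfies $\psi(z)=-az^{2m}+O(|z|^{2m+1})$, with $H(z)+\Re(az^{2m})\geq0$.
\end{remark}

\section{Domains defined by sums of squares}\label{sec:squares}

In this section we prove Theorem \ref{intro3}. We need one consequence of resolution of singularities.

\begin{lemma}\label{hironaka}
Let $G$ be a germ of a holomorphic map at $0\in\C^l$ with an isolated zero at $0$. Let $z_j\to0$ and $\varepsilon_j>0$ satisfy $\|G(z_j)\|=o(\varepsilon_j)$. Then there are $\lambda_j\to0$ and holomorphic maps $\psi_j\colon\D\to\C^l$ converging uniformly to $0$ such that, for large $j$,
$$\psi_j(0)=0,\qquad\psi_j(\lambda_j)=z_j,\qquad\|G\circ\psi_j\|<\varepsilon_j.$$
\end{lemma}
\begin{proof}
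By Hironaka's principalization theorem \cite{Hi}, there is a proper surjective holomorphic map $\pi$ from a manifold onto a neighborhood of $0$ such that every point is the center of a chart in which $\|G\circ\pi\|$ is comparable to the modulus of a monomial. Choose $x_j$ with $\pi(x_j)=z_j$. By properness it suffices to treat the case in which $(x_j)$ converges to the center of such a chart. The center lies over $0$.

Let $e$ be the degree of the monomial. Choose $\lambda_j>0$ tending to $0$ so slowly that $x_j/\lambda_j\to0$ and $\lambda_j^{-e}\|G(z_j)\|=o(\varepsilon_j)$. The maps $\psi_j(\zeta):=\pi(\zeta x_j/\lambda_j)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
The map $F\colon D\to\B^n$ is proper and non-expanding, so $(D,d_D)$ is proper and geodesic. Fix $\xi\in\partial D$. After a unitary transformation we can write $F=(1-w,G)$, with $w(\xi)=0$ and $G(\xi)=0$. Since $1-\|F\|^2$ is a defining function, $dw(\xi)\neq0$. Complete $w$ to coordinates $(z,w)$ centered at $\xi$. In these coordinates
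$$D=\{2\Re w-|w|^2>\|G(z,w)\|^2\},$$
and $G_0(z):=G(z,0)$ has an isolated zero at $0$.

Fix $x\in D$. Since $\partial D$ is smooth, $d_D(x,y)\leq C-\log\dist(y,\partial D)$, see \cite[Theorem 2.3.51]{AbBook}. Hence $d_D(x,y)\leq d_{\B^n}(F(x),F(y))+C'$ for all $y\in D$. So $F$ maps geodesics starting at $x$ to $1$-Lipschitz $(1,C')$-quasi-geodesics of the ball.

Let $(\gamma_j)$ be geodesic segments from $x$ to points $y_j\to\xi$, converging to a ray $\gamma$. The curves $F\circ\gamma_j$ are uniformly close to geodesics of the ball. Thus for every neighborhood $V$ of $F(\xi)$ there is $t_0$ such that $F(\gamma_j(t))\in V$ for $t\geq t_0$ and large $j$. The fibre of $F$ through $\xi$ is finite and $\gamma_j$ ends near $\xi$, so by connectedness $\gamma(t)\to\xi$. We claim that for some $T\in\R$
\begin{equation}\label{approach}
d_D\big(\gamma(t),(0,e^{-t-T})\big)\longrightarrow0.
\end{equation}

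The curve $F\circ\gamma$ is at bounded distance from the diameter ending at $F(\xi)$. If $b$ is the Busemann function of the ball at $F(\xi)$, then $t+b(F(\gamma(t)))$ is non-decreasing and bounded. Translate the curves $s\mapsto F(\gamma(t+s))$ back by $t$ along the diameter. Any limit as $t\to+\infty$ is a $1$-Lipschitz curve along which $b$ decreases with unit speed, hence a geodesic line. It is at bounded distance from the diameter, so it is the diameter. Writing $\gamma(t)=(z(t),w(t))$, this means that for some $T$
$$e^{t+T}w(t)\to1,\qquad\|G(\gamma(t))\|=o(e^{-t/2}).$$
Since $G=G_0+O(|w|)$, we also have $\|G_0(z(t))\|=o(e^{-t/2})$.

Given $t_j\to+\infty$, apply Lemma \ref{hironaka} to $G_0$, with $z_j=z(t_j)$ and $\varepsilon_j=|w(t_j)|^{1/2}$. For large $j$ the disc $(\psi_j,w(t_j))$ lies in $D$. So $d_D(\gamma(t_j),(0,w(t_j)))\to0$. The slice $D\cap\{z=0\}$ contains a disc $\{2\Re w>C|w|^2\}$, in which the distance between $w(t_j)$ and $e^{-t_j-T}$ tends to $0$. This proves \eqref{approach}.

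Suppose finally that $[x,x';y_j,y_j']\geq\varepsilon>0$ for some $x,x'\in D$ and $y_j,y_j'\to\xi$. Along a subsequence, geodesics from $x$ to $y_j'$ and from $x'$ to $y_j$ converge to two rays. By \eqref{approach} these are strongly asymptotic. So for large $j$ the two geodesics contain points $a$ and $a'$ with $d_D(a,a')<\varepsilon/2$. Lemma \ref{fourpoints} gives $[x,x';y_j,y_j']\leq[a,a';a',a]=2d_D(a,a')<\varepsilon$, a contradiction.
\end{proof}

\section{Dynamics of holomorphic self-maps}

Let $D$ be as in Theorem \ref{fiacchi}. The \textit{dilation} of a non-expanding map $f\colon D\to D$ at $\xi\in\partial D$, with respect to $p\in D$, is defined by
$$\log\lambda_{\xi,p}:=\liminf_{y\to\xi}\,[d_D(y,p)-d_D(f(y),p)].$$
Assume that $\overline D^H\simeq\overline D^G$, and that $\xi$ is a boundary regular fixed point, that is, $\lambda_{\xi,p}$ is finite and $f$ has limit $\xi$ along sequences converging to $\xi$ at bounded distance from a geodesic ray. It is proved in \cite[Section 6]{AFGG} that $\lambda_{\xi,p}$ is then independent of $p$, and that Julia's lemma holds:
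\begin{equation}\label{julia}
f(E_p(\xi,R))\subseteq E_p(\xi,\lambda_{\xi,p}R),\qquad\forall R>0.
\end{equation}
By Corollary \ref{typefour}, these results apply to all domains of type at most four in $\C^2$. For general finite type they fail even for automorphisms.

\begin{proposition}\label{nojulia}
Let $D=D_H$, $\xi$ and $p$ be as in Theorem \ref{counter}, and let $f=\sigma$. Then $\xi$ is a boundary regular fixed point, $\lambda_{\xi,0}=1$ and $\lambda_{\xi,p}\leq e^{-1}$. Moreover \eqref{julia} is false both for the big and for the small horospheres.
\end{proposition}
\begin{proof}
The map $\sigma$ is a linear isometric involution fixing $0$ and $\xi$. This gives the first two assertions. Since $d(\sigma y,p)=d(y,\sigma p)$, Theorem \ref{counter} gives $\log\lambda_{\xi,p}\leq-1$. If \eqref{julia} held, then applying it repeatedly to $p\in E_p(\xi,2)$ we would obtain $p\in E_p(\xi,2e^{-2j})$ for all $j$. This is absurd, since $p\notin E_p(\xi,1)$.
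\end{proof}

Thus on finite type domains of $\C^2$ the dilation does not distinguish attracting from indifferent boundary fixed points. This explains why a substitute is needed, such as the stable dilation of Arosio, Fiacchi, Guerini and Karlsson \cite{AFGK}.

We end with two questions that our arguments leave open.
\begin{enumerate}
\item What is the least type at which Abate's limit can fail in $\C^2$? By Theorem \ref{intro2} it is at least six. Does it fail for Forn\ae ss's principal parts $|z|^6+t|z|^2\Re z^4$, $1<t<9/5$?
\item Does every fibre of the map $\overline D^H\to\overline D$ contain only finitely many Busemann points when $D\subseteq\C^2$ has finite type?
\end{enumerate}

\end{document}
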